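\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,slashed,parskip,hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ec}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Loc}{\mathfrak{L}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Red}{\operatorname{Red}}

\title{\textsc{Helicity Selection Rules in the Coupling of Gravity to Gauge Theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prinz extended Furry's Theorem to Quantum General Relativity coupled to Quantum Electrodynamics: amplitudes without external fermions vanish for an odd number of photons and any number of gravitons. This article refines the count modulo two to an integer count. We construct a Hermitian and parity invariant renormalization, satisfying the Slavnov-Taylor identities, in which every amplitude with $N_\pm$ photons of helicity $\pm1$ is of order $\ec^{|N_+-N_-|}$ in the electric charge. This holds at all loop orders, for any number of external gravitons and fermions, and for any compact connected gauge group. First, we show that a chiral first-order formulation is free of anomalies, uniformly in its self-dual limit. This gives the bound for one sign of $N_+-N_-$. Then, we glue this formulation to its mirror image by splitting counterterms according to their helicity. Finally, we show that the exponent is optimal for photons. At $\ec=0$ the result gives helicity conservation in Einstein-Maxwell theory to all orders.
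\end{abstract}

\section{Introduction}

Gravity coupled to matter is not renormalizable by power counting \cite{DvN}, but it can be renormalized order by order once all counterterms allowed by the gauge symmetries are admitted \cite{GW}. It is then important to know which of the infinitely many amplitudes are absent. For Quantum General Relativity coupled to Quantum Electrodynamics (QGR-QED), D.~Prinz proved a Generalized Furry's Theorem \cite{Prinz,Furry}: the unrenormalized Green's functions with no external fermions, an odd number of photons and any number of gravitons vanish. The sign change of the photon behind this theorem is the electric-magnetic duality rotation by the angle $\pi$. Rotations by arbitrary angles are symmetries of the source-free Einstein-Maxwell equations \cite{DT} and imply conservation of photon helicity at tree level, cf.\ \cite{Monteiro}. However, they are broken by the coupling to charges, and also by dimensional regularization. Duality violating one-loop amplitudes were indeed found in $\mathcal{N}=4$ supergravity \cite{CKRT} and in Born-Infeld theory, and were cancelled by finite counterterms in the cases examined \cite{BPR,EHJP}. The closest all-order result known to us is due to G.~Bossard, C.~Hillmann and H.~Nicolai \cite{BHN}, who showed that the duality symmetry of $\mathcal{N}=8$ supergravity can be maintained in perturbation theory. They use an action without manifest Lorentz invariance, and their theory has no charged fields, so that duality is an exact classical symmetry. Helicity selection rules for anomalous dimensions, rather than for complete amplitudes, are studied in \cite{Baratella,Bresciani}.

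In this article we determine how much of the duality selection rule survives both the charges and the renormalization. Our main result, Theorem~\ref{thm:main}, is that the finite counterterms can be chosen such that
\begin{equation} \label{eqn:rule}
	\mathcal{M} \big( N_+ , N_- ; \text{gravitons} , \text{fermions} \big) = \sum_{j = 0}^\infty \ec^{|N_+ - N_-| + 2j} \, \mathcal{M}_j \, .
\end{equation}
Here $N_\pm$ counts the outgoing gauge bosons of helicity $\pm 1$, and each $\mathcal{M}_j$ is a power series in $\hbar$ and the gravitational coupling $\varkappa$. Compared with \cite{Prinz}, this also constrains amplitudes with an even number of photons or with external fermions, it concerns the renormalized theory, and it covers non-abelian gauge groups.

Section~\ref{sec:lagrange} introduces the Lagrange density and its chiral form, which is the action of G.~Chalmers and W.~Siegel \cite{CS} coupled to gravity and fermions. Its renormalization for Yang-Mills theory in flat space is treated in \cite{Costello}. In Section~\ref{sec:renormalization} we state the results from renormalization theory that we use and compute the relevant local BRST cohomology, following the strategy of \cite{BDK,BBH}. Then, in Section~\ref{sec:furry}, we obtain \eqref{eqn:rule} for $N_+ \geq N_-$ from the familiar counting of couplings around the self-dual sector. The chiral theory is in general neither Hermitian nor parity invariant, and the main step is to restore both properties without losing the bound. Section~\ref{sec:conclusion} contains an outlook.

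\section{The Lagrange densities and their symmetries} \label{sec:lagrange}

The metric has signature $(+,-,-,-)$. Greek indices are curved, $a,b$ are flat, and $i$ labels a basis of the gauge algebra. The vielbein is $e^a_\mu = \delta^a_\mu + h^a_\mu$, and all expressions are formal power series in the fields. As in \cite{Prinz}, the gauge coupling $\ec$ is set upright.

\subsection{The second-order and the chiral Lagrange density}

\begin{defn}[Second-order Lagrange density]
Let $G$ be a compact connected Lie group with an invariant scalar product on its Lie algebra. Let $\Psi$ be a Dirac field of mass $m \geq 0$ in a finite dimensional unitary representation of $G$, possibly zero. With $D := \nabla + \ec A$ and $F := \dd A + \frac{\ec}{2} [A,A]$ we set
\begin{equation}
	\mathcal{L} := \left( - \frac{1}{2 \varkappa^2} R - \frac{1}{4} F^{ab} \cdot F_{ab} + \overline{\Psi} \big( \im \slashed{D} - m \big) \Psi \right) \dd V_g \, .
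\end{equation}
QGR-QED is the case $G = U(1)$ with one charged fermion. We write $F = F_+ + F_-$ for the decomposition into eigenforms of $\im \star$, called self-dual and anti-self-dual.
\end{defn}

\begin{defn}[Chiral Lagrange density]
Let $B_{ab}$ be a self-dual field in the adjoint representation and $\lambda$ a parameter. We set
\begin{equation}
	\widehat{\mathcal{L}} := \left( - \frac{1}{2 \varkappa^2} R - B^{ab} \cdot F_{ab} + \frac{\lambda}{2} B^{ab} \cdot B_{ab} + \overline{\Psi} \big( \im \slashed{D} - m \big) \Psi \right) \dd V_g \, .
\end{equation}
The field equation of $B$ is $\lambda B = F_+$, and $(F_+^2 - F_-^2) \, \dd V_g$ is a total derivative. Thus, eliminating $B$ at $\lambda = 1$ gives back $\int \mathcal{L}$.
\end{defn}

\begin{defn}[Ghosts, antifields and gauge fixing]
The ghosts for diffeomorphisms, local Lorentz transformations and gauge transformations are $\xi$, $\omega$ and $c$. We denote by $S$ and $\widehat{S}$ the minimal solutions of the master equation for $\mathcal{L}$ and $\widehat{\mathcal{L}}$, given in \cite[Equation~(2.6)]{BBH} with $\Psi$ and $B$ as matter fields. We rescale the antifields of $h$, $\xi$ and $\omega$ such that the terms containing them carry a factor $\varkappa^{-2}$, and their antibrackets a factor $\varkappa^2$. Then the BRST operator $s := (S, \cdot)$, respectively $s := (\widehat{S}, \cdot)$, is polynomial in the parameters $\varkappa^2$, $\ec$, $m$ and $\lambda$.

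We use the gauge $h_{[ab]} = 0$, the linearized de Donder gauge and the Landau gauge $\partial^\mu A_\mu = 0$, with the ordinary Faddeev-Popov ghosts. The gravitational gauge fixing terms carry a factor $\varkappa^{-2}$. Since the conditions are linear, their multipliers occur in no vertex, and the antighosts enter only through shifts of the antifields, such as $A^{*\mu} \mapsto A^{*\mu} + \partial^\mu \bar{c}$. We suppress both in the notation.
\end{defn}

\subsection{Symmetries and propagators}

\begin{defn}[Discrete symmetries]
Charge conjugation $C$ combines Dirac charge conjugation with an involutive automorphism of the gauge algebra that equals $-1$ on a Cartan subalgebra. For $U(1)$ this is $A \mapsto -A$. Furthermore, $P$ denotes parity and $\Theta$ Hermitian conjugation of the action. On Euclidean Green's functions, $\Theta$ acts as complex conjugation combined with time reflection. The action $S$ is invariant under $C$, $P$ and $\Theta$. Both $P$ and $\Theta$ exchange $F_+$ and $F_-$, and $\widehat{S}$ is invariant under $C$ and $P\Theta$.
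\end{defn}

\begin{defn}[Weight]
We assign the weights
\begin{equation}
	w(B) = w(\ec) = 1 \, , \qquad w(A) = w(c) = -1 \, , \qquad w(\lambda) = -2 \, .
\end{equation}
The antighost $\bar{c}$ and the Landau multiplier have weight $1$, all other fields and parameters have weight $0$, and antifields have the weight opposite to their fields. Then $\widehat{S}$ and its gauge fixing have weight zero. In the second-order theory only the weight modulo two is conserved.
\end{defn}

\begin{lem}[Chiral propagators] \label{lem:propagators}
Let $\mathcal{D}$ be the Landau gauge propagator of $A$ in the second-order theory. In the chiral theory we have
\begin{equation}
	\langle A A \rangle = \lambda \mathcal{D} \, , \qquad \langle B A \rangle = (\dd \mathcal{D})_+ \, , \qquad \langle B B \rangle = 0 \, .
\end{equation}
\end{lem}

\begin{proof}
With $V := B - \lambda^{-1} (\dd A)_+$, the quadratic Lagrange density is $\frac{\lambda}{2} V^2 - \frac{1}{4\lambda} (\dd A)^2$ up to a total derivative. This gives the first two formulas. At momentum $p$, let $\Pi$ project onto the two-forms $p \wedge a$ and $\Pi_+$ onto the self-dual ones. Conjugation by $\im \star$ exchanges $\Pi$ and $1 - \Pi$, so $\Pi_+ \Pi \, \Pi_+ = \frac12 \Pi_+$. From $\langle \dd A \, \dd A \rangle = -2 \im \lambda \Pi$ and $\langle V V \rangle = \im \lambda^{-1} \Pi_+$ we get $\langle B B \rangle = 0$.
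\end{proof}

\section{Renormalization and local BRST cohomology} \label{sec:renormalization}

Statements in this section apply to both theories unless indicated otherwise. Objects of the chiral theory carry a hat when a distinction is needed.

\subsection{The renormalized effective action}

\begin{defn}[Admissible local functionals] \label{defn:admissible}
Let $\Loc^g$ consist of the integrals of $x$-independent local functions of ghost number $g$, modulo constants, which are formal power series in the fields, antifields and parameters, and satisfy the following conditions:
\begin{enumerate}
\item[(i)] The integrand has mass dimension four. Here $h$, $A$, $\Psi$, $B$, $\xi$, $\omega$, $c$, $m$, $\varkappa^2$ have dimensions $0$, $1$, $\frac32$, $2$, $-1$, $0$, $0$, $1$, $-2$, and the dimensions of the antifields are read off from the classical action.
\item[(ii)] It is invariant under global Lorentz transformations, $G$, $C$ and $P\Theta$. It has even weight in the second-order theory and weight zero in the chiral theory.
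\item[(iii)] The ghost $c$ occurs only differentiated.
\end{enumerate}
The terms of $s$ with undifferentiated $c$ act as a global gauge transformation, so $s \Loc^g \subseteq \Loc^{g+1}$.
\end{defn}

\begin{defn}[Renormalization]
Every propagator is a four-dimensional polynomial divided by scalar denominators. We keep the polynomial, continue the denominators and loop measures to $d$ dimensions, and subtract minimally \cite{BM}. For an action $I \in S + \hbar \Loc^0 [[\hbar]]$, let $\Gamma[I]$ be the resulting generating functional of 1PI graphs, with $I - S$ treated as vertices. The insertion $X \cdot \Gamma[I]$ of a local functional $X$ is the derivative of $\Gamma[I]$ in the direction $X$. We call $I$ a \emph{renormalization} if the Slavnov-Taylor identities
\begin{equation}
	\big( \Gamma[I] , \Gamma[I] \big) = 0
\end{equation}
hold. A \emph{chiral renormalization} $\widehat{I}$ is defined in the same way from $\widehat{S}$.
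\end{defn}

\begin{rem}[Results taken from the literature] \label{rem:facts}
We use the following standard results.
\begin{enumerate}
\item[(R1)] We have $\Gamma[I] = S + \Ord(\hbar)$ and $\Gamma[I + \hbar^n \Delta] = \Gamma[I] + \hbar^n \Delta + \Ord(\hbar^{n+1})$ for $n \geq 1$.
\item[(R2)] \emph{Quantum action principle} \cite{BM,PS,Barnich,FR}: There is a local functional $\An(I) = \frac12 (I,I) + \Ord(\hbar)$, a formal power series in the vertices of $I$, with $\frac12 (\Gamma[I], \Gamma[I]) = \An(I) \cdot \Gamma[I]$. The action may contain further local terms coupled to constant sources.
\item[(R3)] \emph{Main theorem of renormalization} \cite{Hepp,BDF}: Two subtraction prescriptions for the same propagators, both obeying the causality and locality axioms, give the same Green's functions after a local redefinition of the action of order $\hbar$.
\item[(R4)] \emph{Equivalence theorem} \cite{VLT}: A variation $\delta \Gamma = (\Gamma, X \cdot \Gamma)$ with local $X$ is a redefinition of the fields and of the gauge fixing. It does not change the S-matrix.
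\end{enumerate}
\end{rem}

\begin{rem}[Infrared behaviour] \label{rem:infrared}
As in \cite{Prinz}, our subject is the ultraviolet, and Green's functions are taken off shell at non-exceptional momenta. The construction involves only local counterterms, and (R2) and (R3) also hold in causal perturbation theory, where no infrared limit is taken \cite{FR,BDF}. For $m \neq 0$ we cancel the graviton tadpole at each order by a multiple of $\int \dd V_g$. This term is parity even and has weight zero, so it does not interfere with the arguments below. Coefficients may then depend on the ratio of $m$ to the renormalization scale, which we treat as a number. Condition (i) just completes terms of lower dimension by powers of $m$.
\end{rem}

\begin{lem}[Inherited symmetries] \label{lem:inherited}
The functional $\Gamma[I] - S$ satisfies (ii), contains no negative powers of $\varkappa^2$, $\ec$ or $\lambda$, and is invariant under constant shifts of $c$. Moreover, $\An(I) \in \Loc^1[[\hbar]]$.
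\end{lem}

\begin{proof}
The Feynman rules and the subtractions respect the linear symmetries in (ii). They are polynomial in $\ec$ and, by Lemma~\ref{lem:propagators}, in $\lambda$. Each gravitational edge carries $\varkappa^2$, and in a 1PI loop graph each vertex with a factor $\varkappa^{-2}$ has at least two internal gravitational half-edges. So the power of $\varkappa^2$ is non-negative.

Next, consider an undifferentiated external $c$ in a 1PI loop graph. Its vertex needs two internal half-edges, and the only candidate is $\ec \, \partial^\mu \bar{c} \cdot [A_\mu, c]$. As internal $A$-lines are transverse, also after regularization, partial integration moves the derivative onto $c$. This is the usual Landau gauge argument \cite{BPS}. With $\iota_i := \int \delta / \delta c^i$ it gives $\iota_i \Gamma = \iota_i S$. Now $(\iota_i S, \cdot)$ is a multiple of a global gauge transformation, and thus $\iota_i (\Gamma, \Gamma) = 0$. By (R2) and induction on the order in $\hbar$, all these properties pass to $\An(I)$, and (i) holds by power counting.

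It remains to see that a shift invariant local functional of ghost number at most one satisfies (iii). If a term has a leg other than $c$, eliminate the momentum of that leg. The coefficient is then a polynomial in independent momenta. It vanishes whenever the momentum of some $c$ does, so each of its monomials contains a momentum of every $c$. The only term without such a leg is $\int c^i$, which is excluded by $G$ and $C$.
\end{proof}

\begin{lem}[Canonical transformations] \label{lem:flow}
For $X \in \Loc^{-1}$ and $n \geq 1$ there is a map $\Phi_{n,X}$ on renormalizations, obtained by integrating the variation in (R4), such that
\begin{equation}
	\Phi_{n,X}(I) = I + \hbar^n s X + \Ord(\hbar^{n+1}) \, .
\end{equation}
If $I - I' = \hbar^r \Delta + \Ord(\hbar^{r+1})$, then also $\Phi_{n,X}(I) - \Phi_{n,X}(I') = \hbar^r \Delta + \Ord(\hbar^{r+1})$.
\end{lem}

\begin{proof}
Differentiating (R2) in the direction $X$ gives
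\begin{equation}
	(\Gamma, X \cdot \Gamma) = Y(I) \cdot \Gamma + \big( \text{terms linear in } \An(I) \big) \, ,
\end{equation}
where $Y(I) = sX + \Ord(\hbar)$ lies in $\Loc^0[[\hbar]]$ by the proof of Lemma~\ref{lem:inherited}. Solve $\partial_t I_t = \hbar^n Y(I_t)$ with $I_0 = I$ order by order and set $\Phi_{n,X}(I) := I_1$. If $\An(I_t) = \Ord(\hbar^l)$ for all $t$, the Jacobi identity gives $\partial_t (\Gamma, \Gamma) = \Ord(\hbar^{l+n})$, and hence $\An(I_t) = \Ord(\hbar^{l+n})$. Thus $\An(I_t) = 0$, and $\partial_t \Gamma = \hbar^n (\Gamma, X \cdot \Gamma)$. The last claim holds because the vector field $\hbar^n Y$ is of order $\hbar$.
\end{proof}

\begin{lem}[Elimination of the auxiliary field] \label{lem:reduction}
Let $\widehat{I}$ be a chiral renormalization. At $\lambda = 1$ and $B^* = 0$, its Green's functions without external $B$ are those of a second-order renormalization $\Red(\widehat{I})$. If $\widehat{I}$ is changed by $\hbar^n \widehat{K} + \Ord(\hbar^{n+1})$, with $n \geq 1$ and $\widehat{K}$ free of antifields, then $\Red(\widehat{I})$ changes by
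\begin{equation}
	\hbar^n \widehat{K} \big|_{B = F_+ , \, \lambda = 1} + \Ord(\hbar^{n+1}) \, .
\end{equation}
\end{lem}

\begin{proof}
The weight fixes the power of $\lambda$ in each monomial, so we may set $\lambda = 1$. The effective action $\Gamma_{\mathrm{red}}$ at vanishing source for $B$ is the value of $\widehat{\Gamma}$ at the formal solution of $\delta \widehat{\Gamma} / \delta B = 0$. By stationarity it satisfies $(\Gamma_{\mathrm{red}}, \Gamma_{\mathrm{red}}) = 0$, and it varies as stated, since the solution is $B = F_+ + \Ord(\hbar)$.

We have to show that $\Gamma_{\mathrm{red}}$ comes from a local action. Make the local linear substitution $V = B - (\dd A)_+$. The propagator of $V$ is a delta function and does not mix with $A$, whose propagator is $\mathcal{D}$. One prescription for these graphs is to shrink all $V$-edges, discard closed $V$-loops, and apply the subtractions of the second-order theory. At vanishing source for $V$, this is the second-order prescription applied to the local action obtained by solving the field equation of $V$. It obeys the axioms in (R3), because it differs from a prescription obeying them by a local map of the vertices. So (R3) shows that $\Gamma_{\mathrm{red}} = \Gamma[I]$ for some local $I = S + \Ord(\hbar)$.

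Finally, $\Gamma_{\mathrm{red}}$ inherits the properties in Lemma~\ref{lem:inherited}, with the weight taken modulo two, and depends on the antighosts only through the shifted antifields. By (R1) and induction on the order, the same holds for $I$. Hence $I \in S + \hbar \Loc^0[[\hbar]]$.
\end{proof}

\begin{defn}[Equivalence]
We call two renormalizations \emph{equivalent} if they are related by a finite or $\hbar$-adically convergent composition of maps $\Phi_{n,X}$. A chiral renormalization is called equivalent to its reduction. By (R4) and Lemma~\ref{lem:reduction}, equivalent renormalizations have the same S-matrix.
\end{defn}

\subsection{Local BRST cohomology}

We need the cohomology without inverting $\ec$ or $\lambda$, and subject to condition (iii). Let $\Omega$ be the algebra of $x$-independent local forms. Let $\Omega'$ consist of the forms that are invariant under $G$ and $C$ and contain $c$ only differentiated. The total degree is the sum of form degree and ghost number. A four-form is called closed if its Euler-Lagrange derivatives vanish.

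\begin{lem}[Poincar\'e lemma] \label{lem:poincare}
A closed Lorentz invariant form in $\Omega'$ of total degree $5$ or $6$ equals $\dd \beta$ for a Lorentz invariant $\beta \in \Omega'$.
\end{lem}

\begin{proof}
Let $\Omega_r \subseteq \Omega$ consist of the forms in which $c^1, \dots, c^r$ occur only differentiated. We claim that a closed $\alpha \in \Omega_r$ equals $\dd \beta + Q$, with $\beta \in \Omega_r$ and $Q$ a polynomial in $\dd c^1, \dots, \dd c^r$ and the $\dd x^\mu$ with constant coefficients. For $r = 0$ this is the algebraic Poincar\'e lemma \cite[Section~4]{BBHreview}. We use induction on $r$ and, for fixed $r$, on the form degree. The case $r-1$ gives
\begin{equation}
	\alpha = Q_0 + \dd \big( \beta_0 + c^r \beta_1 \big) \, , \qquad \beta_0, \beta_1 \in \Omega_r \, .
\end{equation}
Comparing the terms with undifferentiated $c^r$ shows $\dd \beta_1 = 0$. So $\beta_1 = \dd \beta_2 + Q_1$ with $\beta_2 \in \Omega_r$, and $\alpha = Q_0 + \dd c^r Q_1 + \dd (\beta_0 + \dd c^r \beta_2)$. This proves the claim.

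Now take $r = \dim G$ and project onto invariants. Then $Q$ is a combination of $G$-invariant polynomials in the commuting variables $\dd c^i$, multiplied by $1$ or $\dd^4 x$. Such a polynomial is determined by its restriction to a Cartan subalgebra, so $C$-invariance forces its degree to be even. As $\dd c^i$ has total degree two, the total degree of $Q$ is divisible by four. Hence $Q = 0$.
\end{proof}

\begin{rem}[Covariant generators] \label{rem:generators}
By \cite[Section~3]{BBH}, the algebra of local functions has the following generators. The first are the symmetrized partial derivatives $U$ of $h$, of $A$ and of the spin connection, together with $sU$. The second are covariantized undifferentiated ghosts $\hat{\xi}^a$, $\hat{\omega}$ and $\hat{c}$. The third are tensors $T$, namely the symmetrized covariant derivatives of the curvatures, the matter fields and the suitably redefined antifields. Up to signs,
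\begin{equation}
	s T = \delta T + \big( \hat{\xi}^a D_a + \hat{\omega} + \ec \hat{c} \big) T \, , \qquad s \hat{\xi} = \hat{\omega} \hat{\xi} \, , \qquad s \hat{\omega} = \hat{\omega}^2 + \tfrac12 \hat{\xi}^a \hat{\xi}^b R_{ab} \, ,
\end{equation}
where the Koszul-Tate differential $\delta$ maps tensors to functions of tensors. This uses only the gauge invariance of the Lagrange density, so it applies to both theories.

We write $\K$ for the functions of $\hat{\xi}$, $\hat{\omega}$ and $T$ that are invariant under $G$ and $C$. The subcomplex $\K_0$ consists of those that are also Lorentz invariant and independent of $\hat{\omega}$. On $\K_0$ we have $s = \delta + \hat{\xi}^a D_a$, and the ghost number is at most four.
\end{rem}

\begin{lem}[Covariant cohomology] \label{lem:covariant}
We have $H^p(\K_0) = 0$ for $p < 0$ and $p = 1, 2$, and $H^0(\K_0)$ consists of the constants.
\end{lem}

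\begin{proof}
Filter $\K_0$ by the number of tensors plus the degree in the parameters. The filtration is complete, so it suffices to prove the claim for the leading differential $\delta_0 + \hat{\xi}^a \partial_a$. Here $\delta_0$ belongs to the free massless theory, with $\lambda = 0$ in the chiral case.

The differential $\delta_0$ is acyclic in positive antifield number, since the free Noether identities are complete and irreducible. For the Einstein, Maxwell and Dirac equations this is standard \cite[Section~5]{BBHreview}. The chiral equations are $(\dd A)_+ = 0$ and $\partial^a B_{ab} = 0$. For $p^2 \neq 0$ the map $a \mapsto (p \wedge a)_+$ is onto and its kernel is spanned by $p$. Thus the first equation satisfies no identity, and the identities of the second are generated by its divergence, as required.

It follows that the cohomology of $\delta_0$ is the free graded commutative algebra on the on-shell jets of fields of helicity $\pm 2$, $\pm 1$ and $\pm \frac12$. In the chiral case the helicities $\pm 1$ are carried by $B$ and $F_-$. The jets of helicity $\sigma$ are totally symmetric spinors \cite{Penrose}. They form the space $M_\sigma$ of polynomials in commuting spinors $u_\alpha, v_{\dot{\alpha}}$ with $\deg u - \deg v = 2 \sigma$, on which $\partial_{\alpha \dot{\alpha}}$ acts by multiplication with $u_\alpha v_{\dot{\alpha}}$. It remains to compute the cohomology of $\hat{\xi}^a \partial_a$ in degrees $p \leq 2$, for a fixed number $n$ of fields.

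For $n = 0$ the only Lorentz invariants in these degrees are the constants. For $n = 1$, note that $M_\sigma$ contains no scalar and no vector, and contains a two-form only as the undifferentiated field of helicity $\pm 1$. Its $G$-invariant components lie in the center of the gauge algebra and are odd under $C$. So there are no cochains with $p \leq 2$.

For $n \geq 2$, the complex is a direct summand of a sum of copies of the Koszul complex of the four quadrics
\begin{equation}
	q_{\alpha \dot{\alpha}} := \sum_{l = 1}^n u^{l}_\alpha v^{l}_{\dot{\alpha}} \in \mathbb{C} \big[ u^1, v^1, \dots, u^n, v^n \big] \, .
\end{equation}
Give $u^1_2$ and $v^1_{\dot 1}$ degree $4$, the components of $u^2$ and $v^2$ degree $2$, and all other variables degree $1$. The leading monomials of $q_{1 \dot 1}$, $q_{2 \dot 2}$ and $q_{1 \dot 2}$ are then $u^1_1 v^1_{\dot 1}$, $u^1_2 v^1_{\dot 2}$ and $u^2_1 v^2_{\dot 2}$. These are pairwise coprime, so the three quadrics form a regular sequence. Therefore the Koszul cohomology vanishes in degrees $p \leq 2$ \cite[Chapters~15 and~17]{Eisenbud}.
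\end{proof}

\begin{prop}[Anomalies and counterterms] \label{prop:cohomology}
Every cocycle in $\Loc^1$ is exact. Every cocycle in $\Loc^0$ has the form $\int L \, \dd V_g + s X$, where $X \in \Loc^{-1}$ and $L$ is a gauge invariant scalar built from the curvatures, the matter fields and their covariant derivatives.
\end{prop}

\begin{proof}
We work over $\mathbb{C}$ and project onto the remaining conditions of Definition~\ref{defn:admissible} at the end. Let $\int \alpha_4$ be a cocycle of ghost number $g \in \{0,1\}$. Repeated use of Lemma~\ref{lem:poincare} gives Lorentz invariant forms $\alpha_3, \dots, \alpha_0 \in \Omega'$ such that $\sum_p \alpha_p$ is a cocycle of $s + \dd$ of total degree $g + 4$.

Set $b := \dd x^\mu \, \partial / \partial \xi^\mu$. The undifferentiated $\xi$ enters $s$ as $\xi^\mu \partial_\mu$, so $s + \dd = \exp(b) \, s \exp(-b)$. Thus the cohomology of $s + \dd$ on $\Omega'$ is isomorphic to $H \otimes \Lambda(\dd x)$, where $H$ is the cohomology of $s$ on the zero-forms in $\Omega'$.

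To compute $H$, let $\rho$ be the odd derivation with $\rho(sU) = U$ that annihilates the other generators of Remark~\ref{rem:generators}. Then $\{ s, \rho \}$ counts the generators $U$ and $sU$, and $\rho$ commutes with $G$ and $C$. Furthermore, $\partial / \partial c^i$ annihilates $U$, sends $sU$ to a linear combination of the $U$, and sends the other generators to constants. So it anticommutes with $\rho$, and $\rho$ preserves $\Omega'$. This gives $H = H(\K)$.

On $\K$ the Lorentz generators are $\{ s, \partial / \partial \hat{\omega} \}$, so they act trivially on $H$. The Lorentz invariant cohomology of $s + \dd$ in total degree $g + 4$ is therefore
\begin{equation}
	H^{g+4}(\K) \oplus H^{g}(\K) \, \dd^4 x \, .
\end{equation}
Filtering $\K$ by the degree in $\hat{\omega}$ gives the Hochschild-Serre spectral sequence with
\begin{equation}
	E_2 = H \big( \mathfrak{so}(4, \mathbb{C}) \big) \otimes H(\K_0) \, ,
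\end{equation}
where the first factor is concentrated in degrees $0$, $3$ and $6$. By Lemma~\ref{lem:covariant} and $H^5(\K_0) = 0$, the page $E_2$ vanishes in degrees $1$ and $5$. This proves the first claim. In degree $0$ it consists of constants, which do not contribute to $\Loc^0$. In degree $4$ it equals $H^4(\K_0)$. Elements of $\K_0$ of ghost number four contain no antifields and have the form $L \, \hat{\xi}^0 \hat{\xi}^1 \hat{\xi}^2 \hat{\xi}^3$. The four-form component of their image under $\exp(b)$ is $L \, \dd V_g$, which proves the second claim.
\end{proof}

\section{The helicity refinement of Furry's Theorem} \label{sec:furry}

\subsection{The chiral bound}

\begin{prop}[Existence of chiral renormalizations] \label{prop:existence}
Let $\widehat{I} \in \widehat{S} + \hbar \widehat{\Loc}^0[[\hbar]]$ satisfy the Slavnov-Taylor identities up to and including order $\hbar^n$, where $n \geq 0$. Then it can be changed at orders above $n$ into a chiral renormalization.
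\end{prop}

\begin{proof}
By (R2) and Lemma~\ref{lem:inherited} we have $\frac12 (\widehat{\Gamma}, \widehat{\Gamma}) = \hbar^{n+1} \An_{n+1} + \Ord(\hbar^{n+2})$ with $\An_{n+1} \in \widehat{\Loc}^1$. The identity $(\widehat{\Gamma}, (\widehat{\Gamma}, \widehat{\Gamma})) = 0$ gives $s \An_{n+1} = 0$. By Proposition~\ref{prop:cohomology}, $\An_{n+1} = s \Delta$ with $\Delta \in \widehat{\Loc}^0$. Subtract $\hbar^{n+1} \Delta$ from the action and iterate.
\end{proof}

\begin{prop}[Chiral bound] \label{prop:bound}
In a chiral renormalization, consider a connected Green's function of $N_+$ fields $B$, $N_-$ fields $(\dd A)_-$ and any number of fields $h$, $\Psi$ and $\overline{\Psi}$. Each of its graphs is proportional to $\ec^k \lambda^j$ with $j \geq 0$ and
\begin{equation}
	k = N_+ - N_- + 2j \, .
\end{equation}
\end{prop}

\begin{proof}
Every vertex, counterterms included, has weight zero. So if a vertex $v$ is proportional to $\ec^{k_v} \lambda^{j_v}$, the weights of its half-edges sum to $2 j_v - k_v$, where $j_v \geq 0$. The external fields have total weight $N_+ - N_-$. By Lemma~\ref{lem:propagators}, the two ends of each edge have total weight zero, except for the $E$ edges $\langle A A \rangle$, which have weight $-2$ and carry a factor $\lambda$. Summing over all half-edges gives
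\begin{equation}
	N_+ - N_- + \sum_v (2 j_v - k_v) = -2 E \, .
\end{equation}
This is the claim, with $k = \sum_v k_v$ and $j = E + \sum_v j_v$.
\end{proof}

\begin{rem}
In the language of \cite{Prinz}, the restricted combinatorial Green's functions with $k < N_+ - N_-$ are empty sums. They vanish already in the renormalization Hopf algebra, and hence for any infrared cutoff on the propagators. For $N_- > N_+$, however, the proposition gives no suppression.
\end{rem}

\subsection{Gluing the two chiral formulations}

\begin{defn}[Helicity charge]
Consider a gauge invariant monomial of the second-order theory, proportional to $\ec^k$. Let it contain $n_\pm$ factors $F_\pm$, each possibly covariantly differentiated. We call $q := n_+ - n_-$ its helicity charge. Even weight means that $k + q$ is even. If $k + q \geq 0$, we define its \emph{lift} by replacing each $F_+$ with $B$ and multiplying by $\lambda^{(k+q)/2}$. The lift is gauge invariant, has weight zero, and gives back the monomial at $B = F_+$ and $\lambda = 1$.
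\end{defn}

\begin{lem}[Splitting of counterterms] \label{lem:splitting}
Let $\Delta \in \Loc^0$ be a cocycle of the second-order theory with $P \Delta = - \Delta$. Then
\begin{equation}
	\Delta = K - P K + s X \, ,
\end{equation}
where $X \in \Loc^{-1}$ is odd under $P$, and $K = \widehat{K} |_{B = F_+, \, \lambda = 1}$ for a gauge invariant $\widehat{K} \in \widehat{\Loc}^0$ free of antifields.
\end{lem}

\begin{proof}
Write $\Delta = \int L \, \dd V_g + sX$ by Proposition~\ref{prop:cohomology}. Represent $L$ as a series in independent symbols for the covariant derivatives of $F_+$, $F_-$, the Riemann tensor and the fermions. By averaging, we may assume that this series and $X$ are odd under $P$ and satisfy condition (ii). Let $L_q$ be the part of helicity charge $q$. Then $P L_q = - L_{-q}$, while $C$ and $P\Theta$ preserve each $L_q$. Thus
\begin{equation}
	K := \int \Big( \tfrac12 L_0 + \sum_{q > 0} L_q \Big) \dd V_g
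\end{equation}
satisfies $K - PK = \int L \, \dd V_g$. All its monomials have $k \geq 0$ and $q \geq 0$, so it has a lift $\widehat{K}$.
\end{proof}

\begin{rem}
This splitting is modelled on the Birkhoff decomposition of \cite{CK}, with the helicity charge in place of the order of the pole. It is essential that $\Delta$ contains no negative powers of $\ec$. This is why we renormalize the chiral theory with two independent parameters $\ec$ and $\lambda$.
\end{rem}

\begin{thm}[Helicity refinement of Furry's Theorem] \label{thm:main}
Let $G$ be a compact connected Lie group, with Dirac fermions in any finite dimensional unitary representation. There is a second-order renormalization $I$ with the following properties.
\begin{enumerate}
\item It is Hermitian and invariant under $C$ and $P$.
\item It is equivalent to a chiral renormalization and to the mirror image thereof.
\item Consider a process with $N_\pm$ gauge bosons of helicity $\pm 1$ and any number of gravitons and fermions. In one of these two equivalent formulations, its connected off-shell Green's function has the expansion \eqref{eqn:rule}. In particular, it vanishes identically at every order $\hbar^n \varkappa^l \ec^k$ with $k < |N_+ - N_-|$, and so does the amplitude obtained from it.
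\end{enumerate}
\end{thm}

\begin{proof}
We construct chiral renormalizations $\widehat{I}_n$ and functionals $X_n \in \Loc^{-1}$ such that $\widehat{I}_n - \widehat{I}_{n-1} = \Ord(\hbar^n)$ and such that
\begin{equation} \label{eqn:induction}
	I_n := \big( \Phi_{n, X_n} \circ \dots \circ \Phi_{1, X_1} \big) \big( \Red (\widehat{I}_n) \big) \quad \text{satisfies} \quad I_n - P I_n = \Ord(\hbar^{n+1}) \, .
\end{equation}
For $n = 0$, take any chiral renormalization from Proposition~\ref{prop:existence}. Then \eqref{eqn:induction} holds because $PS = S$.

Now let $n \geq 1$, and let $\Delta \in \Loc^0$ be the coefficient of $\hbar^n$ in $I_{n-1} - P I_{n-1}$. Clearly $P \Delta = - \Delta$. The subtractions of the second-order theory respect parity, so $P I_{n-1}$ is a renormalization as well. By (R1) the two effective actions differ by $\hbar^n \Delta + \Ord(\hbar^{n+1})$, and subtracting their Slavnov-Taylor identities gives $s \Delta = 0$. Lemma~\ref{lem:splitting} yields $\Delta = K - PK + sX$.

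Since $s \widehat{K} = 0$, the action $\widehat{I}_{n-1} - \hbar^n \widehat{K}$ satisfies the Slavnov-Taylor identities up to and including order $\hbar^n$. We complete it to a chiral renormalization $\widehat{I}_n$ by Proposition~\ref{prop:existence} and set $X_n := - \frac12 X$. Lemmas~\ref{lem:flow} and~\ref{lem:reduction} give
\begin{equation}
	I_n = I_{n-1} - \hbar^n \big( K + \tfrac12 s X \big) + \Ord(\hbar^{n+1}) \, .
\end{equation}
As $X$ is odd under $P$, we obtain
\begin{equation}
	I_n - P I_n = \hbar^n \big( \Delta - K + P K - s X \big) + \Ord(\hbar^{n+1}) = \Ord(\hbar^{n+1}) \, ,
\end{equation}
which completes the induction.

The sequences $\widehat{I}_n$ and $I_n$ converge $\hbar$-adically to renormalizations $\widehat{I}$ and $I$. By construction, $I$ is equivalent to $\widehat{I}$ and invariant under $P$. It is also invariant under $C$ and $P\Theta$, and therefore under $\Theta$. Applying $P$ shows that it is equivalent to the mirror image of $\widehat{I}$, in which the auxiliary field is anti-self-dual. This proves the first two claims.

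For the third, the fields $B$ and $(\dd A)_-$ transform in the representations $(1,0)$ and $(0,1)$. By Lorentz invariance each interpolates only one of the two helicities, and we label the helicities accordingly. For $N_+ \geq N_-$ we apply Proposition~\ref{prop:bound} to $\widehat{I}$ at $\lambda = 1$. For $N_- \geq N_+$ we apply it to the mirror image. The normalization factors of the external legs are power series in $\hbar$, $\varkappa^2$ and $\ec^2$ with constant term one, so they do not affect \eqref{eqn:rule}.
\end{proof}

\subsection{Consequences for QGR-QED}

\begin{cor}[Amplitudes without external fermions]
In QGR-QED, renormalized as in Theorem~\ref{thm:main}, consider an amplitude of $N_+ + N_-$ photons and any number of gravitons. It vanishes if $N_+ + N_-$ is odd, and it is of order $\ec^{|N_+ - N_-|}$ otherwise.
\end{cor}

\begin{proof}
The first statement, which is the renormalized form of the theorem of \cite{Prinz} for these amplitudes, follows from the $C$-invariance of $I$. The second is Theorem~\ref{thm:main}.
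\end{proof}

\begin{cor}[Einstein-Maxwell theory]
Einstein-Maxwell theory, with or without neutral Dirac fermions, has a Hermitian and parity invariant renormalization in which amplitudes with $N_+ \neq N_-$ vanish at every loop order.
\end{cor}

\begin{proof}
Set $\ec = 0$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{prop}[The exponent is optimal]
In QGR-QED, for all $N_+ \geq N_- \geq 0$, the tree amplitude of four fermions and $N_\pm$ photons of helicity $\pm 1$ is non-zero at order $\ec^{N_+ - N_-} \varkappa^{2 N_- + 2}$. The case $N_- > N_+$ follows by parity.
\end{prop}

\begin{proof}
Fermion-fermion scattering is non-zero at order $\varkappa^2$. By the soft photon theorem \cite{Weinberg}, the amplitude with one more photon of positive helicity has a soft pole. Its coefficient is the previous amplitude times $\ec$ times a kinematic factor which is non-zero for generic momenta. Iterating gives a non-zero amplitude with $N_+ - N_-$ such photons at order $\ec^{N_+ - N_-} \varkappa^2$.

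In the same way, the soft graviton theorem \cite{Weinberg} shows that a non-zero amplitude stays non-zero when a graviton of either helicity is added, at the cost of a factor $\varkappa$. Now add instead two photons of opposite helicities, and consider the pole at which their total momentum is null. On each of its two branches in complex momenta, only one graviton helicity is exchanged. The residue is the amplitude with the added graviton times the non-zero graviton-photon-photon amplitude. So each such pair costs $\varkappa^2$ and no power of $\ec$, and we add $N_-$ of them.
\end{proof}

\begin{rem}[Remaining freedom]
In the $n$-th step of the proof of Theorem~\ref{thm:main}, we may also add any parity even, gauge invariant element of $\Loc^0$ whose monomials satisfy $|q| \leq k$. It has a lift, and it does not change $I_n - P I_n$ at order $\hbar^n$. So the selection rule leaves all these couplings free. In contrast, the coupling of $F_+ F_+$ to the self-dual Weyl tensor is fixed below order $\ec^2$, and that of $(F_+^2)^2$ is fixed below order $\ec^4$. Changing either would produce an amplitude forbidden by \eqref{eqn:rule}.
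\end{rem}

\begin{rem}[Scope]
Theorem~\ref{thm:main} asserts that suitable finite counterterms exist. It does not assert that conventional dimensional regularization with minimal subtraction produces them. We also make no claim about the infrared finiteness of the non-vanishing on-shell amplitudes. Finally, the theorem concerns Green's functions around Minkowski spacetime, and does not say that the duality current is conserved on curved backgrounds, cf.\ \cite{AdRN}.
\end{rem}

\section{Conclusion} \label{sec:conclusion}

We refined the Generalized Furry's Theorem of \cite{Prinz} to a selection rule for helicities. For gravity coupled to a gauge theory with Dirac fermions, the renormalization can be chosen such that each unit of helicity imbalance costs one power of the gauge coupling, however many gravitational loops are present. The proof has two parts. Proposition~\ref{prop:cohomology} shows that the chiral theory can be renormalized without negative powers of $\ec$ or $\lambda$, which makes one half of the rule hold graph by graph. Lemma~\ref{lem:splitting} then lets us remove its parity violation order by order, using only counterterms that respect this half.

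Several questions remain open. We have not computed the finite counterterms. Our cohomological argument uses charge conjugation and the gluing uses parity, so chiral fermions require further work. For a product of gauge groups, we counted all gauge bosons together. A separate rule for each factor would require gluing one chiral formulation for every choice of chiralities.

\end{document}
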